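\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Poisson map from kinetic theory to hydrodynamics\\ by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A distribution function $f(q,p)$ determines a momentum density $\int d^np\ pf$ and generalised entropy densities $\int d^np\ f(\log f)^a$ for $a=0,\ldots,A$. Chong showed that the resulting map $\mathcal{J}_A$ carries the Poisson bracket of kinetic theory to that of ideal compressible flow. Earlier proofs expand the kinetic bracket and treat several groups of non-linear terms separately. We give a proof that needs no such expansion. The fluid bracket is an integral over the region under the graph of $f$, the kinetic bracket is an integral over the graph itself, and the two are equal by Stokes' theorem. The argument is the same for every $A$ and every base manifold, and it also covers the Tsallis entropies.
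\end{abstract}

\section{Introduction}\label{sec:intro}

The state of a gas can be specified by a \emph{distribution function} $f(q,p)$ on phase space, or more coarsely by \emph{hydrodynamic variables} that depend on the position $q$ alone. Each description comes with a Poisson bracket \cite{Morrison80,MorrisonGreene80}. One passes from the first to the second by forming the integrals
\begin{align}\label{moments}
m_i[f]=\int d^np\ p_if,\qquad s_a[f]=\int d^np\ f(\log f)^a,\qquad a=0,\ldots,A.
\end{align}
Here $m$, $s_0$ and $s_1$ are the densities of momentum, mass and (up to sign) entropy. The main result of Chong \cite[Proposition 1]{Chong} is that (\ref{moments}) defines a \emph{Poisson map} $\mathcal{J}_A$, that is, a map which intertwines the two brackets.

For $A=0$ the map is linear and the result is classical \cite{GuilleminSternberg80,Marsden83}. For $A\geq1$ the functional derivative of $s_a$ depends on $f$, so derivatives of $f$ appear in the kinetic bracket. The proof in \cite{Chong}, like the earlier calculation for one entropy density in \cite{Pavelka16}, consists mostly of removing these terms group by group.

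We avoid producing them. We treat the value of $f$ as an additional coordinate $c$, and write $y(f)=\int_0^f dc\ y'(c)$. Each hydrodynamic variable is then the integral of a \emph{fixed} function over the region under the graph of $f$. This way of linearising comes from the kinetic formulation of scalar conservation laws \cite{Brenier84,PerthameTadmor91,LPT94}. The horizontal slices of the region are the \emph{waterbags} of plasma physics, whose Hamiltonian structure in one dimension is described in \cite{Perin15}. Our contribution is the observation that, in this picture, the equality of the two brackets is a single application of Stokes' theorem.

We apply Stokes' theorem in section \textbf{\ref{subsec:graph}} and deduce the result in section \textbf{\ref{subsec:JA}}. These two short arguments make up the whole proof. Section \textbf{\ref{subsec:Tsallis}} treats the Tsallis entropies, and appendix \textbf{\ref{app:decay}} shows how the decay condition can be relaxed.

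\section{Symplectic geometry}\label{sec:maths}

\subsection{Notation}\label{subsec:defs}

Let $M$ be an $n$-dimensional manifold, and let $z=(q,p)$ denote a point of $T^*M$. All functions and vector fields are smooth, and repeated indices $i,j$ are summed. In canonical coordinates, the symplectic form and the canonical bracket are
\begin{align}
\omega=dq^i\wedge dp_i,\qquad
\{\alpha,\beta\}=\frac{\partial\alpha}{\partial q^i}\frac{\partial\beta}{\partial p_i}-\frac{\partial\beta}{\partial q^i}\frac{\partial\alpha}{\partial p_i}.
\end{align}
We orient $T^*M$ by $dV=\omega^n/n!$, which gives the measure $d^nq\,d^np$. The closed form $\sigma=\omega^{n-1}/(n-1)!$ is the sum of the $n$ products obtained by omitting one factor from $(dq^1\wedge dp_1)\wedge\ldots\wedge(dq^n\wedge dp_n)$. Hence
\begin{align}\label{wedge}
d\alpha\wedge d\beta\wedge\sigma=\{\alpha,\beta\}\,dV.
\end{align}
We use Stokes' theorem in its standard form: $\int_{\partial U}\eta=\int_Ud\eta$ for a compactly supported form $\eta$ of degree $\dim U-1$ on an oriented manifold with boundary $U$ \cite[Theorem 16.11]{Lee13}.

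\subsection{Integration under a graph}\label{subsec:graph}

Let $f>0$ be a function on $T^*M$. We say that $f$ \emph{vanishes at infinity} if $\{f\geq\epsilon\}$ is compact for each $\epsilon>0$. For functions $\alpha(z,c)$ and $\beta(z,c)$ on $T^*M\times(0,\infty)$, we write $\{\alpha,\beta\}$ for the canonical bracket at fixed height $c$, and
\begin{align}
\alpha^f(z)=\alpha(z,f(z))
\end{align}
for the restriction of $\alpha$ to the graph of $f$.

\begin{lemma*}
If $f>0$ vanishes at infinity, then
\begin{align}\label{graphidentity}
\int dV\ f\,\{\alpha^f,\beta^f\}=\int dV\int_0^f dc\ \{\alpha,\beta\}
\end{align}
whenever the integral on the left and the double integral on the right converge absolutely.
\end{lemma*}

\begin{proof}
Orient $U=\{(z,c):0<c\leq f(z)\}$ by $dc\wedge dV$. Its boundary is the graph of $f$, with induced orientation $dV$. If $\kappa(c)$ vanishes for small $c$, the form
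\begin{align}\label{eta}
\eta=\kappa(c)\,d\alpha\wedge d\beta\wedge\sigma
\end{align}
has compact support in $U$. By (\ref{wedge}), its pullback under $z\mapsto(z,f(z))$ is $\kappa(f)\{\alpha^f,\beta^f\}\,dV$. By (\ref{wedge}) again, $d\eta=\kappa'(c)\{\alpha,\beta\}\,dc\wedge dV$, since the factor $dc$ annihilates the $dc$-components of $d\alpha$ and $d\beta$. Stokes' theorem therefore reads
\begin{align}
\int dV\ \kappa(f)\,\{\alpha^f,\beta^f\}=\int dV\int_0^f dc\ \kappa'(c)\,\{\alpha,\beta\}.
\end{align}
Take a sequence of such $\kappa$ with $0\leq\kappa'\leq1$ and $\kappa'\rightarrow1$ pointwise on $(0,\infty)$. Then $0\leq\kappa(f)\leq f$ and $\kappa(f)\rightarrow f$, so dominated convergence gives (\ref{graphidentity}).
\end{proof}

\section{The Poisson map from distribution functions to hydrodynamic variables}\label{sec:Poissonmap}

\subsection{The two Lie--Poisson brackets}\label{subsec:brackets}

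On the space $C^\infty(T^*M)_+$ of positive distribution functions, the kinetic bracket is
\begin{align}\label{KT}
\{\tilde F,\tilde G\}_{KT}[f]=\int dV\ f\left\{\frac{\delta\tilde F}{\delta f},\frac{\delta\tilde G}{\delta f}\right\}.
\end{align}
For the fluid bracket, fix $A\geq0$ and let $\mathfrak{s}_A=\mathrm{Vect}(M)\ltimes C^\infty(M,\mathbb{R}^{A+1})$. An element $X=(u,g)$ of this Lie algebra consists of a vector field $u$ and functions $g=(g_0,\ldots,g_A)$ on $M$. Its bracket with $Y=(v,h)$ is
\begin{align}\label{sA}
[X,Y]=\left([u,v],\ u^j\frac{\partial h}{\partial q^j}-v^j\frac{\partial g}{\partial q^j}\right),\qquad
[u,v]^i=u^j\frac{\partial v^i}{\partial q^j}-v^j\frac{\partial u^i}{\partial q^j}.
\end{align}
The hydrodynamic variables $\mu=(m,s_0,\ldots,s_A)$, a $1$-form density and $A+1$ scalar densities, form the smooth dual $\mathfrak{s}_A^*$. The pairing and the fluid bracket are
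\begin{align}\label{fluid}
\langle\mu,X\rangle=\int_M d^nq\left(m_iu^i+\sum_{a=0}^As_ag_a\right),\qquad
\{F,G\}_{\mathfrak{s}_A^*}[\mu]=-\left\langle\mu,\left[\frac{\delta F}{\delta\mu},\frac{\delta G}{\delta\mu}\right]\right\rangle.
\end{align}
As in \cite{Chong}, the functionals are taken to be regular, so that $\delta F/\delta\mu$ lies in $\mathfrak{s}_A$ and the chain rule applies.

\subsection{The Poisson map $\mathcal{J}_A$}\label{subsec:JA}

Put $y_a(c)=c(\log c)^a$. In terms of the pairing, the map (\ref{moments}) is
\begin{align}\label{Jdef}
\langle\mathcal{J}_A[f],X\rangle=\int dV\left(f\,u^ip_i+\sum_{a=0}^Ay_a(f)\,g_a\right).
\end{align}

\begin{prop}[Chong]\label{mainprop}
For every $A\geq0$, the map $\mathcal{J}_A:C^\infty(T^*M)_+\rightarrow\mathfrak{s}_A^*$ is Poisson. That is, for all functionals $F,G$ on $\mathfrak{s}_A^*$,
\begin{align}\label{Poisson}
\{F\circ\mathcal{J}_A,G\circ\mathcal{J}_A\}_{KT}=\{F,G\}_{\mathfrak{s}_A^*}\circ\mathcal{J}_A.
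\end{align}
\end{prop}

The decay conditions behind this statement are left implicit in \cite{Chong}. We need only that $f$ vanishes at infinity and that both sides of (\ref{Poisson}) are defined at $f$. By the latter we mean that the integral (\ref{KT}) on the left, and each term of the integral (\ref{Jdef}) on the right, converge absolutely. Distribution functions that do not vanish at infinity are covered in appendix \textbf{\ref{app:decay}}.

The proof in \cite{Chong} separates the left-hand side into momentum--momentum, momentum--entropy and entropy--entropy terms. It reduces the second group with two recurrence relations for the $y_a$ and the third with a family of auxiliary antiderivatives, integrating by parts in each case. Pavelka, Klika, Esen and Grmela \cite[section 2.3.1]{Pavelka16} treat mass, momentum and one entropy density in flat space, allow an arbitrary entropy function, and give references to earlier versions of their calculation. They obtain four groups of terms and integrate three of them by parts. Two of these leave remainders that cancel, and the last needs an auxiliary antiderivative. In the proof below, all of these steps are replaced by (\ref{graphidentity}).

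\begin{proof}
To each $X=(u,g)\in\mathfrak{s}_A$ we attach the function
\begin{align}\label{Kdef}
K_X(q,p,c)=u^i(q)\,p_i+\sum_{a=0}^Ay_a'(c)\,g_a(q),
\end{align}
which does not depend on $f$. Since $y_a(c)\rightarrow0$ as $c\rightarrow0$, the definition (\ref{Jdef}) becomes
\begin{align}\label{Junder}
\langle\mathcal{J}_A[f],X\rangle=\int dV\int_0^f dc\ K_X.
\end{align}
Here $f$ enters only as the upper limit, so the functional derivative of (\ref{Junder}) is $K_X^f$. Now let $X=(u,g)$ and $Y=(v,h)$ be the values of $\delta F/\delta\mu$ and $\delta G/\delta\mu$ at $\mu=\mathcal{J}_A[f]$. By the chain rule, the derivatives of $F\circ\mathcal{J}_A$ and $G\circ\mathcal{J}_A$ at $f$ are $K_X^f$ and $K_Y^f$.

At a fixed height the coefficients $y_a'(c)$ are constants, so (\ref{sA}) gives, just as in the linear case \cite{GuilleminSternberg80,Marsden83},
\begin{align}\label{Kbracket}
\{K_X,K_Y\}=v^j\frac{\partial K_X}{\partial q^j}-u^j\frac{\partial K_Y}{\partial q^j}=-K_{[X,Y]}.
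\end{align}
Using (\ref{graphidentity}), then (\ref{Kbracket}) and (\ref{Junder}), we obtain
\begin{align}
\int dV\ f\,\{K_X^f,K_Y^f\}=\int dV\int_0^f dc\ \{K_X,K_Y\}=-\left\langle\mathcal{J}_A[f],[X,Y]\right\rangle,
\end{align}
which is (\ref{Poisson}). The double integral converges absolutely, as the lemma requires, because each $y_a$ is monotone near $0$, so that $\int_0^f dc\,|y_a'|=|y_a(f)|$ outside a compact subset of $T^*M$.
\end{proof}

\begin{remark}
The additional coordinate also gives a picture of the breakdown of the flows generated by $\mathcal{J}_1$, found in \cite[Remark 2]{Chong}. For $X=(0,(0,g_1))$, the Hamiltonian flow of $K_X$ at height $c$ is $p\mapsto p-t(1+\log c)\,dg_1(q)$. This flow exists for all $t$, but it moves different heights at different speeds and can overturn the graph of $f$. The overturned graph is a multivalued solution of the kind used in \cite{Brenier84}.
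\end{remark}

\subsection{The Poisson maps for the Tsallis entropies}\label{subsec:Tsallis}

The proof used only that each $y_a$ is smooth on $(0,\infty)$, is monotone near $0$, and tends to $0$ there. Proposition \ref{mainprop} therefore holds for any finite list of such functions. The other two Poisson maps of \cite[Propositions 2 and 3]{Chong} are obtained in the same way, under the same conventions on decay and absolute convergence.

\begin{corollary}
Let $\rho_\xi[f]=\int d^np\ f^{1+\xi}$. For each $\xi>-1$, the map $f\mapsto(m[f],\rho_\xi[f])$ is a Poisson map to $\mathfrak{s}_0^*$. For each compact interval $I\subset(-1,\infty)$, the map $f\mapsto(m[f],(\rho_\xi[f])_{\xi\in I})$ is a Poisson map to the dual of $\mathrm{Vect}(M)\ltimes C^\infty(I\times M)$, whose pairing and bracket are given by (\ref{fluid}) with $\int_Id\xi$ in place of $\sum_a$.
\end{corollary}

\begin{proof}
For the first map take $A=0$ and $y_0(c)=c^{1+\xi}$. For the second, replace (\ref{Kdef}) by
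\begin{align}
K_X=u^ip_i+\int_Id\xi\ (1+\xi)\,c^\xi g_\xi(q).
\end{align}
Equations (\ref{Junder}) and (\ref{Kbracket}) are unchanged. Since $(1+\xi)c^\xi>0$, absolute convergence of the pairing implies that of the double integral, and the lemma applies as before.
\end{proof}

\section{Conclusion}

The map $\mathcal{J}_A$ is non-linear in $f$, but it is linear in the indicator function of the region under the graph of $f$. At each height in this region, the only algebra needed is the bracket (\ref{Kbracket}) of two functions that are affine in $p$. Stokes' theorem for the form $c\,dK_X\wedge dK_Y\wedge\sigma$ then identifies the kinetic bracket on the graph with the fluid bracket beneath it. Momentum, mass and all the entropies are handled together, and the particular form of $f(\log f)^a$ plays no part.

\appendix

\section{Distribution functions that do not vanish at infinity}\label{app:decay}

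This appendix is not needed for the proof above. It shows that our choice of decay condition costs no generality. Let $f$ be any positive function, and take $\alpha=K_X$ and $\beta=K_Y$ in (\ref{eta}), with $y_a(c)=c(\log c)^a$. Let $\chi$ be a function on $T^*M$ such that $\chi\eta$ has compact support in $U$. Stokes' theorem for $\chi\eta$ gives
\begin{align}\label{local}
\int dV\ \chi\,\kappa(f)\,\{K_X^f,K_Y^f\}=\int dV\int_0^f dc\ \left(-\chi\,\kappa'K_{[X,Y]}+\kappa E_\chi\right),
\end{align}
where, by (\ref{wedge}), the new term $d\chi\wedge\eta=\kappa E_\chi\,dc\wedge dV$ has
\begin{align}
E_\chi=\frac{\partial K_Y}{\partial c}\{\chi,K_X\}-\frac{\partial K_X}{\partial c}\{\chi,K_Y\}.
\end{align}

\subsection*{The local form of Proposition \ref{mainprop}}

Let $\chi$ have compact support. Since $y_a'$ and $cy_a''$ are polynomials in $\log c$, we may let $\kappa\rightarrow c$ in (\ref{local}) as in the lemma, and $\int_0^f dc\ cE_\chi$ is the derivative of $\chi$ along a smooth vector field $W$ on $T^*M$ that does not depend on $\chi$. As $\chi$ is arbitrary,
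\begin{align}
f\,\{K_X^f,K_Y^f\}=-\int_0^f dc\ K_{[X,Y]}-\operatorname{div}W.
\end{align}
The integrands on the two sides of (\ref{Poisson}) thus differ by a divergence for every positive $f$. So (\ref{Poisson}) holds under any decay conditions that allow divergences to be discarded, which is the convention of \cite{Chong}.

\subsection*{Compact base manifolds}

Suppose that $M$ is compact, or more generally that $X$ is supported in a compact set $B\subset M$. We show that (\ref{Poisson}) then holds whenever both sides are defined and $f$ has finite mass over $B$. The double integral of $K_{[X,Y]}$ still converges absolutely, because $[X,Y]$ is supported in $B$ and $\int_0^f dc\,|y_a'|\leq|y_a(f)|+C_af$ for some constant $C_a$.

Choose $\kappa$ as in the lemma, but with $\kappa'$ compactly supported, so that $\kappa$ is bounded. Fix a Riemannian metric and take $\chi=\chi_0(|p|/R)$ with $R\geq1$, where $0\leq\chi_0\leq1$, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Then $E_\chi$ vanishes unless $q\in B$ and $R\leq|p|\leq2R$. Put $L=1+|\log c|$ and let $K$ stand for $K_X$ or $K_Y$. On this set, in finitely many charts covering $B$,
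\begin{align}
\frac{\partial\chi}{\partial q},\ \frac{\partial K}{\partial p}=O(1),\qquad
\frac{\partial\chi}{\partial p}=O(1/R),\qquad
\frac{\partial K}{\partial q}=O(R+L^A),\qquad
\frac{\partial K}{\partial c}=O(L^A/c).
\end{align}
Hence $\kappa E_\chi=O(\kappa L^{2A}/c)$, which is bounded uniformly in $c$ and $R$. Its contribution to (\ref{local}) is at most a constant times the mass of $f$ in $\{q\in B,\ |p|\geq R\}$, and this tends to $0$ as $R\rightarrow\infty$. Letting first $R\rightarrow\infty$ and then $\kappa'\rightarrow1$, we obtain (\ref{Poisson}) by dominated convergence.

\end{document}
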